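# Complex joint moments of derivatives of CUE characteristic polynomials at all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover, Mezzadri and Simm found the asymptotics of the integer joint moments of higher derivatives of CUE characteristic polynomials in two separate regimes. We allow complex exponents, in the optimal range, and prove one asymptotic formula that holds uniformly from the centre of the unit disc to distance of order $1/N$ from the circle. The microscopic limit is given by an explicit Fredholm determinant. This settles the non-integer joint moment problem at microscopic distance from the circle. As an application, we find the limiting radial distribution of the zeros of every derivative and prove that it has a smooth density of total mass one.

## 1. Background

Let $U$ be Haar distributed on $\mathrm U(N)$, let $u_j=e^{i\theta_j}$ be the eigenvalues of $U^\dagger$, and put $\Lambda(z)=\prod_{j=1}^N(1-zu_j)$. The joint moments
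$$\mathbb E\prod_{k=0}^m|\Lambda^{(k)}(z)|^{2h_k}\tag{1}$$
depend on $z$ only through $r=|z|$. Set
$$\tau=N(1-r^2).$$
The regime is *global* if $r<1$ is fixed, *mesoscopic* if $r\to1$ and $\tau\to\infty$, and *microscopic* if $\tau$ is bounded. The best previous results known to me are the following.

* **Integer exponents.** Grover, Mezzadri and Simm [1] treat $M_{\mu,\nu}=\mathbb E\prod_{i=1}^a\Lambda^{(\mu_i)}(z)\prod_{j=1}^b\overline{\Lambda^{(\nu_j)}(z)}$. Their Theorem 1.1 covers $r<1-N^{-\alpha}$ with $\alpha<1$, with error $O(e^{-N^\delta})$. Their Theorem 1.2 gives the microscopic limit, without a rate. Related exact formulae appear in [2].
* **Complex exponents.** Simm and Wei [3] treat the first derivative in the global regime. Their mesoscopic and microscopic results require integer exponents.
* **On the circle.** Assiotis, Gunes, Keating and Wei [4] prove convergence of the normalised moments (1) at $r=1$ for positive real exponents. For positive exponents, the stochastic zeta function of [5, 6] also offers a probabilistic route to the existence of microscopic limits.
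* **Special cases.** Without derivatives, the transition is described by Painlevé V [7]. For $\Lambda'/\Lambda$, Ge [8] proves a mesoscopic central limit theorem and finds real moments as $\tau\to0$.

Computing (1) for non-integer exponents in the microscopic regime is stated as an open problem in [9, §1.2] (October 2026).

One motivation is a question of Conrey, recorded in [3]: can one evaluate such moments as $z\to1$ and deduce the radial distribution of the zeros $\zeta$ of $\Lambda'$? Mezzadri [10] showed that $N(1-|\zeta|)$ has a limiting density, asymptotic to $t^{-2}$ as $t\to\infty$. Dueñez et al. [11] studied it as $t\to0$, and listed as unsolved the problem of showing that it integrates to one.

## 2. Results

Fix $m\ge1$ and $a,b\in\mathbb C$. For $0\le r<1$ write
$$\Lambda^a\bar\Lambda^b=\exp\big(a\log\Lambda(r)+b\,\overline{\log\Lambda(r)}\big),\qquad \mathbf Y_k=(1-r^2)^k\frac{\Lambda^{(k)}(r)}{\Lambda(r)},$$
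using the branch with $\log\Lambda(0)=0$. For measurable $F:\mathbb C^m\to\mathbb C$ put
$$\mathcal M_{N,r}(F)=(1-r^2)^{ab}\,\mathbb E\big[\Lambda^a\bar\Lambda^b\,F(\mathbf Y_1,\dots,\mathbf Y_m)\big].$$
Monomials $F$ give $(1-r^2)^{ab+|\mu|+|\nu|}M_{\mu,\nu}$. The choice
$$a=b=s:=\sum_{k=0}^mh_k,\qquad F_h(Y)=\prod_{k=1}^m|Y_k|^{2h_k},\qquad \kappa:=s^2+2\sum_{k=1}^mkh_k\tag{2}$$
gives $(1-r^2)^\kappa$ times (1).

Define $B=(B_1,\dots,B_m):\mathbb C^m\to\mathbb C^m$ by
$$\exp\Big(-\sum_{k=1}^m\frac{X_kt^k}{k}\Big)=1+\sum_{k=1}^m B_k(X)\frac{t^k}{k!}+O(t^{m+1}),$$
and set $\|F\|=\int_{\mathbb C^m}|F(B(X))|e^{-|X|}\,dX$. Each $B_k$ is $-(k-1)!X_k$ plus a polynomial in $X_1,\dots,X_{k-1}$. So $B$ is a bijection with constant Jacobian, and $|B(X)|\le C(1+|X|)^m$. Hence $F_h\circ B$ is integrable against $e^{-c|X|}$, for every $c>0$, whenever $\operatorname{Re}h_k>-1$ for all $k\ge1$.

**The Gaussian profile.** For $x,y\in\mathbb C^m$ and $0\le r\le1$ let
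$$\Sigma_{jk}=\sum_{l=1}^{\min(j,k)}l\binom jl\binom kl r^{j+k-2l},\qquad Q_r(x,y)=\sum_{j,k=1}^m\Sigma_{jk}x_jy_k-\sum_{k=1}^mr^k(bx_k+ay_k),$$
$$\gamma_r(X)=\frac1{\pi^mm!}\exp\Big(-\sum_{j,k}(\Sigma^{-1})_{jk}(X_j+br^j)(\bar X_k+ar^k)\Big).$$
The matrix $\Sigma$ is positive definite with determinant $m!$. Writing $x\cdot X=\sum x_kX_k$, we have $\int e^{x\cdot X+y\cdot\bar X}\gamma_r(X)\,dX=e^{Q_r(x,y)}$.

**The microscopic profile.** Let $\Gamma$ be the positively oriented quadrilateral with vertices $-1,-i/2,1/2,i/2$. For $\tau>0$ and $n\geq 0$, using principal branches, put
$$\alpha_n=\frac1{2\pi i}\oint_\Gamma\omega^n\frac{(1+1/\omega)^b}{(1+\omega)^a}\exp\Big(-\frac\tau2\,\frac{1-\omega}{1+\omega}+\sum_{k=1}^m\big[x_k(1+\omega)^k-y_k(1+1/\omega)^k\big]\Big)d\omega .\tag{3}$$
Define $\tilde\alpha_n$ by exchanging $(a,x)$ with $(b,y)$. With $H=(\alpha_{j+k})_{j,k\ge0}$ and $\tilde H=(\tilde\alpha_{j+k})_{j,k\ge0}$, set
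$$E_\tau(x,y)=e^{Q_1(x,y)}\det(I-H\tilde H),\qquad \rho_\tau(X)=\frac1{\pi^{2m}}\int_{\mathbb C^m}e^{-2i\operatorname{Im}\xi\cdot X}E_\tau(\xi,-\bar\xi)\,d\xi .\tag{4}$$
We shall see that this integral converges absolutely and that $\rho_\tau(X)=O(e^{-|X|})$.

**Theorem 1.** Fix $m$ and $A\ge1$. There are $c,C,N_0>0$ such that, whenever $|a|,|b|\le A$, $N\ge N_0$, $\tau\ge1/A$ and $\|F\|<\infty$,

$$\text{(i)}\qquad\Big|\mathcal M_{N,r}(F)-\int (F\circ B)\,\gamma_r\Big|\le Ce^{-c\tau}\|F\|,$$

$$\text{(ii)}\qquad\Big|\mathcal M_{N,r}(F)-\int (F\circ B)\,(\rho_\tau+\gamma_r-\gamma_1)\Big|\le \frac{(\log N)^C}{N}\|F\|.$$

For monomials and $r<1-N^{-\alpha}$, part (i) recovers [1, Theorem 1.1]. The main terms agree because both equal the limit at fixed $r$.

For $a=b=1$ one has $\mathcal M_{N,r}(1)=1-r^{2N+2}$. Thus $\tau\to\infty$ is exactly the range of the Gaussian approximation, (i) is sharp up to the value of $c$, and (ii) is sharp up to the logarithm.

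**Theorem 2.** Use the notation (2), and suppose $N(1-|z_N|^2)\to\tau\in\mathbb R$. For $\tau<0$ define $\rho_\tau(X)=e^{-s\tau}\rho_{-\tau}(X_1+\tau,X_2,\dots,X_m)$.

(a) If $\tau\ne0$, $h_0\in\mathbb C$, and $\operatorname{Re}h_k>-1$ for $1\le k\le m$, then
$$\lim_{N\to\infty}N^{-\kappa}\,\mathbb E\prod_{k=0}^m|\Lambda^{(k)}(z_N)|^{2h_k}=C_h(\tau):=|\tau|^{-\kappa}\int_{\mathbb C^m}\prod_{k=1}^m|B_k(X)|^{2h_k}\rho_\tau(X)\,dX .$$

(b) If all $h_k\ge0$, then $C_h$ extends continuously to $\tau=0$, and the limit equals $C_h(0)$ there.

In both cases $C_h(\tau)>0$ when the exponents are real.

The condition $\operatorname{Re}h_k>-1$ is optimal; see Step 2 of Section 5. At $\tau=0$ we treat only non-negative exponents, and for $|z_N|=1$ the existence of the limit is due to [4].

As a check, take $m=a=b=1$. Residues in (3) give $\det(I-H\tilde H)=1-e^{-\tau}(1-\tau x)(1-\tau y)$ modulo $x^2,y^2$. Hence $C_{(0,1)}(\tau)=\tau^{-3}\partial_x\partial_yE_\tau(0,0)=\int_0^1t^2e^{-\tau t}dt$, in agreement with [1, 3].

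**Theorem 3.** Fix $k\ge1$, take $m=k$ and $a=b=0$, and put $\mathcal L_k(\tau)=\int\log|B_k(X)|\,\rho_\tau(X)\,dX$. Then $\mathcal L_k$ is smooth on $(0,\infty)$, and for every $t>0$,
$$\lim_{N\to\infty}\frac1N\,\mathbb E\,\#\{\zeta:\Lambda^{(k)}(\zeta)=0,\ N(1-|\zeta|)>t\}=\mathcal T_k(t):=\frac kt-2\mathcal L_k'(2t).$$
Moreover $\mathcal T_k(0+)=1$, and $\mathcal T_k(t)=k/t+O(e^{-ct})$ as $t\to\infty$. In particular, the limiting law has the smooth density $k/t^2+4\mathcal L_k''(2t)$, whose integral over $(0,\infty)$ is one.

**Method.** We prove a local limit theorem under the complex weight $\Lambda^a\bar\Lambda^b$. Najnudel and Wei [12] use Fourier analysis of such weighted measures for random Euler products, where the factors are independent. Our division into three frequency ranges follows work of Johansson and Johansson–Lambert on traces [13].

The main difficulty is that taking the absolute value of the weight loses a power of $1-r$. We overcome this by changing the weight to one that depends on the frequency $\xi$. The change barely affects the Fredholm determinant, and it reduces the loss to a power of $|\xi|$.

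In Sections 3–5 we assume that $|a|,|b|\le A$, that $\tau\ge1/A$, and that $N$ is large. Positive constants $c,C$ depend only on $m$ and $A$. We write $L=(1-r^2)^{-1}=N/\tau\le AN$.

## 3. The Fredholm determinant

### 3.1 A Möbius change of variable

Let $\omega=(u-r)/(1-ru)$, so that $u=(\omega+r)/(1+r\omega)$. Then
$$1-ru=\frac{1-r^2}{1+r\omega},\qquad\frac{(1-r^2)u}{1-ru}=r+\omega,\qquad1-|u|^2=\frac{(1-r^2)(1-|\omega|^2)}{|1+r\omega|^2}.\tag{5}$$
Put $\omega_j=\omega(u_j)$ and $\mathbf X_k=\sum_j(r+\omega_j)^k$. Since
$$\Lambda\big(r+t(1-r^2)\big)/\Lambda(r)=\prod_j\big(1-t(r+\omega_j)\big),$$
we have $\mathbf Y=B(\mathbf X)$. Our object of study is
$$E_{N,r}(x,y)=(1-r^2)^{ab}\,\mathbb E\big[\Lambda^a\bar\Lambda^be^{x\cdot\mathbf X+y\cdot\bar{\mathbf X}}\big].$$

For $f,g$ holomorphic near the closed unit disc, with Taylor coefficients $f_k,g_k$, let
$$\langle f,g\rangle=\sum_{k\ge1}kf_kg_k=\frac1\pi\int_{|\omega|<1}f'(\omega)g'(\bar\omega)\,dA(\omega).$$
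We claim that
$$\mathbb E\exp\sum_j\big[f(\omega_j)-f(-r)+g(\bar\omega_j)-g(-r)\big]=e^{\langle f,g\rangle}\det\big(I-H(f,g)H(g,f)\big),\tag{6}$$
where $H(f,g)=(\alpha_{j+k}(f,g))_{j,k\ge0}$ and
$$\alpha_n(f,g)=\frac1{2\pi i}\oint_{|\omega|=1}\omega^nu^Ne^{f(\omega)-g(1/\omega)}d\omega.\tag{7}$$

For $r=0$ this is the Geronimo–Case–Borodin–Okounkov identity [14], combined with Heine's identity $\mathbb E\prod_j\psi(\theta_j)=\det(\hat\psi_{j-k})_{j,k=1}^N$.

For general $r$, apply that case to $f\circ\omega$ and $g\circ\omega$. The form $\langle f,g\rangle$ is invariant under this substitution. The functions $\sqrt{1-r^2}\,\omega(u)^j/(1-ru)$ form an orthonormal basis of the Hardy space with real Taylor coefficients. The product of the $j$th and $k$th, times $du$, is $\omega^{j+k}d\omega$. Passing to this basis conjugates both Hankel matrices by the same real orthogonal matrix, and gives (6).

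We shall also use Szegő's inequality: if $V$ is real-valued and real-analytic with mean zero, then
$$\mathbb Ee^{\sum_jV(\theta_j)}\le\exp\sum_{k\ge1}k|\hat V_k|^2.\tag{8}$$
It follows from (6) with $r=0$, since $H(f,g)$ is then a contraction with adjoint $H(g,f)$.

### 3.2 The modified weight

For $R\ge1$ and $p\notin(-\infty,0]$ define
$$e_R(p)=\int_1^\infty\exp\big(-R(tp)^{1/4}\big)\frac{dt}t,\qquad e_\infty=0.$$
Then $pe_R'(p)=-\exp(-Rp^{1/4})$. Since $\operatorname{Re}p^{1/4}\ge|p|^{1/4}/\sqrt2$, for $0<\sigma\le\min(1,|p|)$ we have
$$|e_R(p)|\le e^{-R\sigma^{1/4}/2}\int_\sigma^\infty e^{-t^{1/4}/5}\frac{dt}t\le\Big(C+\log\frac1\sigma\Big)e^{-R\sigma^{1/4}/2}.\tag{9}$$
Put $\ell_R(\omega)=\log(1+r\omega)+e_R(1+r\omega)$ and
$$f_R=-a\ell_R+\sum_kx_k(r+\omega)^k,\qquad g_R=-b\ell_R+\sum_ky_k(r+\omega)^k.$$
Let $\mathcal D_R$ be the determinant in (6) for $(f_R,g_R)$. Comparing Taylor coefficients gives $\langle f_\infty,g_\infty\rangle=ab\log L+Q_r(x,y)$. So (5) and (6) yield the exact formula
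$$E_{N,r}(x,y)=e^{Q_r(x,y)}\mathcal D_\infty.\tag{10}$$

### 3.3 Estimates

**Lemma 4.** Suppose $|\alpha_n|,|\tilde\alpha_n|\le Me^{-c\sqrt n}$ with $M\ge2$, and let $H,\tilde H$ be the corresponding Hankel matrices. Then $|\det(I-H\tilde H)|\le e^{C\log^3M}$. If every $\alpha_n$ and $\tilde\alpha_n$ changes by at most $\epsilon Me^{-c\sqrt n}$, where $\epsilon\le1$, then the determinant changes by at most $\epsilon e^{C\log^3M}$.

*Proof.* We have $|(H\tilde H)_{jk}|\le CM^2e^{-c(\sqrt j+\sqrt k)/2}$, so $H\tilde H$ is trace class. Hadamard's inequality bounds the determinant by $\prod_j(1+CM^2e^{-c\sqrt j/2})$. The first $C\log^2M$ factors are each at most $CM^2$, and the product of the rest is bounded.

For the second claim, multiply the perturbation by a complex parameter of modulus at most $1/\epsilon$. Then apply the first claim and Schwarz's lemma. ∎

**Lemma 5.** Let $|x|,|y|\le S$, where $S\ge1$.

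(a) $|\mathcal D_\infty|\le e^{CS^3}$.

(b) There is $c_1>0$ such that $|\mathcal D_\infty-1|\le Ce^{-c\tau}$ whenever $S\le c_1\tau$.

(c) For $1\le R\le N$, $|\mathcal D_R-\mathcal D_\infty|\le\exp(CS^3-cR^{4/5})$.

(d) If $N\to\infty$ with $\tau$ fixed, then $E_{N,r}(x,y)\to E_\tau(x,y)$.

*Proof.* The integrand in (7) is holomorphic in the disc cut along $[-r,0]$. For $r\geq 1/2$ it is $O(|u|^{N-C})$ near $-r$, by (9). We may therefore move the contour to $r_*\Gamma$, where $r_*=\max(r,1/2)$.

On this contour put $d=1-|\omega|$. Then $|\omega|\ge1/6$ and
$$d\le|1+r\omega|\le Cd.$$
Only the upper bound for $r\ge1/2$ needs comment. Write $\omega=r\zeta$ with $\zeta\in\Gamma$. Then $|1+\zeta|\le C(1-|\zeta|)$, so $|1+r^2\zeta|\le C(1-|\zeta|)+2(1-r)\le Cd$. The last identity in (5) now gives
$$|u|^N\le e^{-c\tau/d}.\tag{11}$$

Let $\sigma=|u|d$. Both $|1+r\omega|$ and $|1+r/\omega|=|u||1+r\omega|/|\omega|$ lie in $[\sigma,7]$. Hence
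$$|e^{f_\infty(\omega)-g_\infty(1/\omega)}|\le e^{CS}\sigma^{-C}.$$
For large $N$, (11) gives
$$|u|^{N/2}\sigma^{-C}\le|u|^{N/4}d^{-C}=O(1),\qquad|u|^{N/4}|\omega|^n\le e^{-c/d-nd}\le e^{-c'\sqrt n}.$$
So the integrand for $R=\infty$ is bounded by
$$e^{CS-c\sqrt n}\,|u|^{N/4}.\tag{12}$$
Thus $|\alpha_n(f_\infty,g_\infty)|\le e^{CS-c\tau-c\sqrt n}$, and likewise with $f$ and $g$ exchanged. Lemma 4 gives (a). Comparison with the zero sequences gives (b).

By (9), passing from $R=\infty$ to finite $R$ multiplies the integrand by $1+O(\sigma^{-C}e^{-R\sigma^{1/4}/2})$. Absorbing $\sigma^{-C}$ as before, the change in the integrand is at most
$$e^{CS-c\sqrt n}\,|u|^{N/4}e^{-R\sigma^{1/4}/2}.$$
If $|u|\le1/2$, the product of the last two factors is at most $2^{-N/4}\le e^{-cR^{4/5}}$. If $|u|>1/2$, it is at most $\exp(-c/d-cRd^{1/4})\le e^{-cR^{4/5}}$. Lemma 4 gives (c).

For (d), put $\omega=r\zeta$. The integrand converges pointwise on $\Gamma\setminus\{-1\}$ to that of (3), and is dominated by (12). So $\sup_ne^{c\sqrt n/2}|\alpha_n(f_\infty,g_\infty)-\alpha_n|\to0$, and Lemma 4 applies again. ∎

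## 4. Decay of the Fourier transform

From now on
$$x=\xi+\eta,\qquad y=-\bar\xi+\bar\eta,\qquad\xi,\eta\in\mathbb C^m,\quad|\eta|\le1.\tag{13}$$

**Proposition 6.** There are $K\ge1$ and $\delta\in(0,1)$ such that

(a) $|E_{N,r}(x,y)|\le C\exp\big(-c|\xi|^\delta-c\min(|\xi|,\tau)\big)$ for $|\xi|\le N^K$;

(b) $|E_{N,r}(x,y)|\le|\xi|^{-N/(4m+2)}$ for $|\xi|\ge N^K$.

We need two lemmas.

**Lemma 7.** Let $\varphi$ be a real $C^1$ function on the circle. Suppose $0<\lambda\le|\varphi'|\le\beta\lambda$ on an interval $J$ of length at most $2\pi$. Then, with absolute constants,
$$\big|\mathbb Ee^{i\sum_j\varphi(\theta_j)}\big|\le C\exp\big(-c\beta^{-1}|J|\min(\lambda,N)\big).$$

*Proof.* Let $\psi=e^{i\varphi}$ and $V=\sum_k\min(|k|,N)|\hat\psi_k|^2$. The squared singular values of the $N\times N$ Toeplitz matrix of $\psi$ sum to $N-V$. By Heine's identity and $t\le e^{t-1}$, the expectation has modulus at most $e^{-V/2}$.

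For $t\ge1/N$ we have $|e^{ikt}-1|^2\le4t\min(|k|,N)$. Hence
$$\frac1{2\pi}\int_0^{2\pi}|\psi(\theta+t)-\psi(\theta)|^2d\theta\le4tV.\tag{14}$$
Let $t_0=1/\min(\lambda,N)$. We may assume $|J|\ge4t_0$, since otherwise the claim is trivial.

Fix $\theta$ in the left half of $J$. As $t$ runs over $[t_0,2t_0]$, the difference $\varphi(\theta+t)-\varphi(\theta)$ runs monotonically over an interval $I$ with $|I|\ge\lambda t_0\ge1$. So
$$\int_{t_0}^{2t_0}|\psi(\theta+t)-\psi(\theta)|^2dt\ge\frac1{\beta\lambda}\int_I|e^{iv}-1|^2dv\ge\frac{ct_0}\beta.$$
Integrating (14) over $[t_0,2t_0]$ gives $V\ge c|J|/(\beta t_0)$. ∎

Write $\omega(e^{i\theta})=e^{i\vartheta}$, and define the phase
$$\phi=2\operatorname{Im}\sum_k\xi_k(r+\omega)^k.$$
The map from $\xi$ to the coefficients of $\omega,\dots,\omega^m$ in this sum is unitriangular with bounded entries. Therefore $q=d\phi/d\vartheta$ is a real trigonometric polynomial in $\vartheta$, of degree at most $m$, with $\|q\|_\infty\asymp|\xi|$.

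**Lemma 8.** Let $\xi\neq0$ and $1\le T\le L$. There are an interval $J$ with $|J|\ge cT/L$ and a number $\lambda\ge c|\xi|LT^{-2m-2}$ such that $\lambda\le|d\phi/d\theta|\le C\lambda$ on $J$.

*Proof.* For $\theta\in[T/L,2T/L]\subset(0,2]$,
$$\frac{d\vartheta}{d\theta}=\frac{1-r^2}{(1-r)^2+4r\sin^2(\theta/2)}\asymp\frac L{T^2}.$$
The image of this interval is an arc $I\subset(0,\pi)$ with $|I|\asymp1/T$. Lagrange interpolation of the polynomial $\omega^mq$ at $2m+1$ equally spaced points of $I$ gives
$$\|q\|_\infty\le CT^{2m}\max_I|q|,\qquad\max_I|q'|\le CT\max_I|q|.$$
Thus $|q|\ge\frac12\max_I|q|\ge c|\xi|T^{-2m}$ on a subarc of length at least $c/T$. Take $J$ to be its preimage. ∎

*Proof of Proposition 6.* Let $f_R^0,g_R^0$ denote $f_R,g_R$ at $\xi=0$, and put
$$w(\theta)=f_R^0(\omega)-f_R^0(-r)+g_R^0(\bar\omega)-g_R^0(-r).$$
This function has mean zero in $\theta$. By (6),
$$Z_R:=\mathbb E\exp\sum_j(w+i\phi)(\theta_j)=e^{\langle f_R,g_R\rangle}\mathcal D_R.\tag{15}$$

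**Part (b).** Take $R=\infty$. For $|k|<N$, the $k$th Fourier coefficient of $e^{w+i\phi}$ is
$$\frac1{2\pi}\int e^{i\phi}G_k\,d\vartheta,\qquad G_k=u^{-k}e^w\,\frac{d\theta}{d\vartheta}.$$
Since $L\le AN$, the $C^1$ norm of $G_k$ in $\vartheta$ is at most $N^C$.

A nonzero trigonometric polynomial of degree at most $m$ vanishes to order at most $2m$. By compactness, $\max_{1\le j\le2m+1}|\partial_\vartheta^j\phi|\ge c|\xi|$ everywhere. All derivatives up to order $2m+2$ are $O(|\xi|)$. So the circle splits into $O(1)$ arcs, on each of which $q$ is monotone and one fixed derivative of order $j\le2m+1$ has modulus at least $c|\xi|$.

On such an arc, van der Corput's lemma [15, Ch. VIII, §1.2] bounds the integral by $C|\xi|^{-1/j}\|G_k\|_{C^1}$. Every entry of the Toeplitz matrix is therefore at most $N^C|\xi|^{-1/(2m+1)}$. Using $N!\le N^N$ and $|(1-r^2)^{ab}|\le N^C$, we get
$$|E_{N,r}|\le\big(N^{C'}|\xi|^{-1/(2m+1)}\big)^N.$$
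This proves (b) with $K=(4m+2)C'$.

**Part (a): changing the weight.** By Lemma 5(a), we may assume that $|\xi|$ exceeds a large constant. Take $R=|\xi|^5$ if $|\xi|^5\le N$, and $R=\infty$ otherwise. We claim that
$$0\le\langle\ell_R,\ell_R\rangle\le C\log|\xi|.\tag{16}$$
If $R=\infty$, this quantity is $\log L\le\log(A|\xi|^5)$. If $R<\infty$, then $\ell_R'(\omega)=r(1-e^{-Rp^{1/4}})/p$ with $p=1+r\omega$. The Taylor coefficients are real, so polar coordinates in $p$ give
$$\langle\ell_R,\ell_R\rangle=\frac1\pi\int_{|p-1|<r}\frac{|1-e^{-Rp^{1/4}}|^2}{|p|^2}dA(p)\le\int_0^2\min(4,R^2t^{1/2})\frac{dt}t\le C\log R.$$
This proves (16).

We also have $|\ell_R'|\le2/|1+r\omega|$ and $|d\omega/d\theta|=L|1+r\omega|^2$. Together with (16) and the Möbius invariance of the Dirichlet integral, these give
$$\sum_k|k||\hat w_k|^2\le C\log|\xi|,\qquad|w'(\theta)|\le CL.\tag{17}$$

For finite $R$, (9) on $|\omega|\le1/2$ shows that the Taylor coefficients of $e_R(1+r\omega)$ up to order $m$ are $O(e^{-cR})$. So in both cases
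$$\langle f_R,g_R\rangle=ab\langle\ell_R,\ell_R\rangle+Q_r(x,y)+O(1).$$
Combining this with (10), (15), (16) and Lemma 5(c), we obtain
$$|E_{N,r}(x,y)|\le|\xi|^C|Z_R|+\exp(C|\xi|^3-c|\xi|^4).\tag{18}$$

**Part (a): bounding $Z_R$.** Write $w=w_1+iw_2$ with $w_1,w_2$ real, and set
$$\Psi(\zeta)=e^{(\zeta-1)^2}\,\mathbb E\exp\sum_j(\zeta w_1+iw_2+i\phi)(\theta_j).$$
This function is entire and bounded on $0\le\operatorname{Re}\zeta\le2$, and $\Psi(1)=Z_R$. On $\operatorname{Re}\zeta=2$, (8) and (17) give $|\Psi|\le|\xi|^C$.

Now let $\zeta=it$. If $|t|\ge|\xi|^{1/2}$, then $|\Psi(it)|\le e^{1-|\xi|}$. Otherwise the real phase $\varphi=\phi+w_2+tw_1$ satisfies $|\varphi'-\phi'|\le CL|\xi|^{1/2}$, with derivatives taken in $\theta$.

Put $T_*=\min(L,|\xi|^{1/(8m+8)})$. For $1\le T\le T_*$, Lemma 8 gives $\lambda\ge cL|\xi|^{3/4}$. As $|\xi|$ is large, $\lambda/2\le|\varphi'|\le C\lambda$ on $J$. Lemma 7 then yields
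$$|\Psi(it)|\le C\exp\big(-c\min(|\xi|T^{-2m-1},\,T\tau)\big).$$
For $T=1$ the minimum is $\min(|\xi|,\tau)$. For $T=T_*$ it is at least $c\min(N,|\xi|^{1/(8m+8)})\ge c|\xi|^\delta$, where $\delta=\min(1/K,1/(8m+8))$.

The three lines theorem now gives
$$|Z_R|\le|\xi|^C\exp\big(-c|\xi|^\delta-c\min(|\xi|,\tau)\big).$$
Substituting in (18) proves (a). ∎

## 5. Proof of Theorem 1

Write $\|G\|_*=\sup_Xe^{|X|}|G(X)|$.

**Step 1: inversion.** Consider the compactly supported complex measure $(1-r^2)^{ab}\mathbb E[\Lambda^a\bar\Lambda^b;\mathbf X\in dX]$. By Proposition 6 it has a continuous density $\rho_{N,r}$. With $x,y$ as in (13),
$$e^{2\operatorname{Re}\eta\cdot X}\rho_{N,r}(X)=\pi^{-2m}\int e^{-2i\operatorname{Im}\xi\cdot X}E_{N,r}(x,y)\,d\xi.\tag{19}$$
The integral of $|E_{N,r}|$ over $|\xi|\ge N^K$ is $O(e^{-N})$. Formula (19) also relates $\gamma_r$ to $e^{Q_r}$.

By Lemma 5(d) and Proposition 6(a),
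$$|E_\tau(x,y)|\le Ce^{-c|\xi|^\delta}.\tag{20}$$
Dominated convergence shows that $\rho_{N,r}\to\rho_\tau$ pointwise for fixed $\tau$, and that (19) also relates $\rho_\tau$ to $E_\tau$.

Choose $\eta=\bar X/(2|X|)$ in (19). It follows that the $\|\cdot\|_*$ distance between any two of these densities is at most the supremum over $\eta$ of the $L^1(d\xi)$ distance between their transforms.

In particular $\|\rho_{N,r}\|_*\le C$. We have $|\Lambda^a\bar\Lambda^b|=\Lambda^{a'}\bar\Lambda^{\overline{a'}}$ with $a'=(a+\bar b)/2$. So the same bound shows that the expectation defining $\mathcal M_{N,r}(F)$ converges absolutely when $\|F\|<\infty$. Thus $\mathcal M_{N,r}(F)=\int(F\circ B)\rho_{N,r}$.

**Step 2: part (i).** We have $|e^{Q_r(x,y)}|\le Ce^{-c|\xi|^2}$. On $|\xi|+1\le c_1\tau$, use (10) and Lemma 5(b). On the complement, Proposition 6 and $\tau\le N$ show that the integrals of $|E_{N,r}|$ and $|e^{Q_r}|$ are both $O(e^{-c\tau})$. This gives the first bound below, and the second follows on letting $N\to\infty$:
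$$\|\rho_{N,r}-\gamma_r\|_*\le Ce^{-c\tau},\qquad\|\rho_\tau-\gamma_1\|_*\le Ce^{-c\tau}.\tag{21}$$
This proves (i).

For $a=b=\operatorname{Re}s$ and large $\tau$, (21) shows that $\rho_{N,r}\ge c$ near $0$. Hence the integrand of (1) is not integrable if $\operatorname{Re}h_k\le-1$ for some $k\ge1$. This is the optimality claimed in Section 2.

**Step 3: part (ii).** If $\tau\ge\log^2N$, then (ii) follows from (21). Suppose $\tau<\log^2N$. Then $\|\gamma_r-\gamma_1\|_*\le C\tau/N$, so it suffices to show that
$$\int|E_{N,r}-E_\tau|\,d\xi\le(\log N)^C/N$$
uniformly in $\eta$.

Let $D=\lceil(\log N)^{8/\delta}\rceil$, so that $\tau\le D$. By Proposition 6 and (20), the region $|\xi|>D^{1/4}$ contributes $O(1/N)$.

Fix $|\xi|\le D^{1/4}$. Keeping $\tau$ fixed, consider all matrix sizes $N'\ge D^5$, and put $\varepsilon=1/N'$ and $r'=(1-\varepsilon\tau)^{1/2}$. Write $E(\varepsilon)=E_{N',r'}(x,y)$ and $E(0)=E_\tau(x,y)$. For $\omega=r'\zeta$ with $\zeta\in\Gamma$,
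$$1+\frac{r'}\omega=1+\frac1\zeta,\qquad1+r'\omega=1+\zeta-\varepsilon\tau\zeta,\qquad u^{N'}=(1-\varepsilon\tau)^{1/(2\varepsilon)}\Big(1-\frac{\varepsilon\tau\zeta}{1+\zeta}\Big)^{-1/\varepsilon}.$$

Delete the part $|1+\zeta|<1/D$ of the contour, on which $d\le2/D$. Call the resulting value of (10) $\tilde E(\varepsilon)$. By (11), (12) and Lemma 4,
$$|\tilde E(\varepsilon)-E(\varepsilon)|\le e^{CD^{3/4}-cD}$$
at each $\varepsilon=1/N'$ and at $\varepsilon=0$.

On the remaining contour the integrand is holomorphic in $|\varepsilon|\le D^{-4}$. In this disc,
$$\log u^{N'}=-\frac\tau2\frac{1-\zeta}{1+\zeta}+O(1),\qquad|1+r'\omega|\asymp|1+\zeta|,\qquad1-|\omega|\ge\tfrac12(1-|\zeta|).$$
So the Hankel entries are still at most $e^{CS-c\sqrt n}$, where $S=|\xi|+1$. By Lemma 4, $\tilde E$ is holomorphic and bounded by $e^{CD^{3/4}}$ in this disc.

Let $P$ be the Taylor polynomial of $\tilde E$ of degree $D$. Cauchy's estimates give $|P-\tilde E|\le e^{-D}$ on $[0,D^{-5}]$. Therefore
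$$|P-E|\le e^{-cD}\quad\text{on}\quad\{0\}\cup\{1/N':N'\ge D^5\}.$$
By Proposition 6(a) and (20), $|P|\le Ce^{-c|\xi|^\delta}$ on this set, which is $D^{-10}$-dense in $[0,D^{-5}]$.

Markov's inequality on that interval reads $\max|P'|\le2D^7\max|P|$. It follows that $\max|P|\le Ce^{-c|\xi|^\delta}+2D^{-3}\max|P|$, and hence $\max|P'|\le CD^7e^{-c|\xi|^\delta}$. Since $N\ge D^5$,
$$|E(1/N)-E(0)|\le CN^{-1}D^7e^{-c|\xi|^\delta}+2e^{-cD}.$$
Integrating over $|\xi|\le D^{1/4}$ proves (ii). ∎

We record one more property of the profile.

**Lemma 9.** The function $\rho_\tau(X)$ is smooth in $\tau>0$, and each $\|\partial_\tau^j\rho_\tau\|_*$ is locally bounded.

*Proof.* On $\Gamma$ we have $\operatorname{Re}\frac{1-\omega}{1+\omega}\asymp\big|\frac{1-\omega}{1+\omega}\big|\asymp1/d$. So (3) extends holomorphically to a small disc $|\tau-\tau_0|\le2\epsilon$ about any $\tau_0>0$, with $|\alpha_n|\le e^{CS-c\sqrt n}$ and $S=|\xi|+1$.

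Thus $|E_\tau|\le e^{CS^3}$ on this disc, while (20) holds on its real diameter. In either half-disc, the harmonic measure of the semicircle, seen from a point with $|\tau-\tau_0|\le\epsilon$, is $O(|\operatorname{Im}\tau|)$. By the two-constants theorem, (20) persists at such points when $|\operatorname{Im}\tau|\le S^{-3}$, with a larger $C$.

Cauchy's estimates give $|\partial_\tau^jE_\tau|\le C_jS^{3j}e^{-c|\xi|^\delta}$ for real $\tau$ near $\tau_0$. Now differentiate the inversion formula. ∎

## 6. Proof of Theorem 2

By rotation invariance we may take $z=z_N>0$.

**Part (a).** For $\tau>0$ the claim follows from Theorem 1(ii) and Lemma 9.

For $\tau<0$, put $r=1/z$ and $\epsilon=z-1/z$. Define $\mathbf Y$ as before with $z$ in place of $r$. Then $\mathbf Y=B(\mathbf X)$, where $\mathbf X_k=\sum_j\big((1-z^2)u_j/(1-zu_j)\big)^k$.

Let $\Lambda^\#$ and $\mathbf X^\#$ be the quantities of Section 3 at the point $r$, formed from the conjugate eigenvalues $\bar u_j$. These eigenvalues have the same law as the $u_j$. For $|u|=1$,
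$$\frac{(1-z^2)u}{1-zu}=\epsilon+\frac{(1-r^2)\bar u}{1-r\bar u},\qquad|1-zu|=z|1-r\bar u|.$$
Hence $|\Lambda(z)|=z^N|\Lambda^\#(r)|$ and
$$\mathbf X_k=N\epsilon^k+\sum_{l=1}^k\binom kl\epsilon^{k-l}\mathbf X_l^\#.$$
This affine map has Jacobian one and converges to translation by $(-\tau,0,\dots,0)$. Also $z^{2Ns}\to e^{-s\tau}$ and $N(1-r^2)\to-\tau$.

So the density of $\mathbf X$ under the weight $(z^2-1)^{s^2}|\Lambda(z)|^{2s}$ converges pointwise to $\rho_\tau$ and is uniformly $O(e^{-|X|/2})$. Dominated convergence completes (a).

**Part (b).** We may assume $s>0$. Put
$$W(t)=\big(N^{-k}\Lambda^{(k)}(1-t/N)\big)_{k=0}^m,\qquad\Phi(v)=\prod_{k=0}^m|v_k|^{2h_k},\qquad M=\max_{|z-1|\le2/N}|\Lambda(z)|.$$
The function $|\Lambda|^{2s}$ is subharmonic. The mean value inequality, rotation invariance and part (a) give
$$\mathbb EM^{2s}\le C\,\mathbb E|\Lambda(1+3/N)|^{2s}\le CN^{s^2}.$$
For $t,t'\in[-1,1]$, Cauchy's estimates give $|W(t)|\le CM$ and $|W(t)-W(t')|\le CM|t-t'|$.

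The function $\Phi$ is homogeneous of degree $2s$ and uniformly continuous on balls. So the functions $t\mapsto N^{-s^2}\mathbb E\Phi(W(t))$ are equicontinuous on $[-1,1]$. They converge to $C_h(2t)$ for $t\ne0$, and hence converge uniformly. This proves (b).

**Positivity.** Let the exponents be real, and put $h^*=(s,0,\dots,0)$. For every real $s$, $|\Lambda|^{2s}$ is subharmonic in the open disc, so $C_{h^*}$ is non-increasing on $(0,\infty)$. By (21), $\tau^{s^2}C_{h^*}(\tau)=\int\rho_\tau\to1$ as $\tau\to\infty$. Thus the non-negative function $\rho_\tau$ has positive mass for every $\tau>0$, and so also for $\tau<0$. This gives $C_h(\tau)>0$ for $\tau\ne0$.

For $\tau=0$ we use Turán's inequality. By Gauss–Lucas, every zero $\zeta$ of $\Lambda^{(j)}$ satisfies $|\zeta|\le1$. So $\operatorname{Re}\frac z{z-\zeta}\ge\frac12$ for $|z|\ge1$, and
$$|z\Lambda^{(j+1)}(z)|\ge\tfrac12(N-j)|\Lambda^{(j)}(z)|\qquad(|z|\ge1).\tag{22}$$
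Therefore $C_h(0)\ge4^{-\sum kh_k}C_{h^*}(0)>0$. ∎

## 7. Proof of Theorem 3

The function $F(Y)=\log|Y_k|$ has $\|F\|<\infty$, so $\mathcal L_k$ is smooth by Lemma 9.

**The formula.** Let $\zeta_j$ be the zeros of $\Lambda^{(k)}$, and put $t_j=-N\log|\zeta_j|$. By rotation invariance and Jensen's formula,
$$J_N(t):=\mathbb E\log\big|N^{-k}\Lambda^{(k)}(e^{-t/N})\big|=\log\frac{N!}{(N-k)!\,N^k}-\frac1N\mathbb E\sum_j\min(t,t_j).$$
So $J_N$ is convex, with right derivative $-N^{-1}\mathbb E\#\{j:t_j>t\}$.

Since $\mathbb E\log|\Lambda(r)|=0$, Theorem 1(ii) gives
$$J_N(t)\to J(t):=\mathcal L_k(2t)-k\log(2t).$$
When convex functions converge to a $C^1$ function, their one-sided derivatives converge locally uniformly. The condition $N(1-|\zeta_j|)>t$ means $t_j>t+O(1/N)$. This proves the limit formula, with $\mathcal T_k=-J'$.

**The tail.** By (21), $J(t)=\text{const}-k\log t+O(e^{-ct})$. By convexity, $J'(t)$ lies between the left and right difference quotients with step $e^{-ct/2}$. Hence $\mathcal T_k(t)=k/t+O(e^{-ct/2})$.

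**No mass at zero.** For $0<\epsilon\le1$, let $n_\epsilon$ count the zeros with $N(1-|\zeta_j|)\le\epsilon$ and $|\arg\zeta_j|\le1/N$. By rotation invariance,
$$\mathbb En_\epsilon\to(1-\mathcal T_k(\epsilon))/\pi.$$

Let $z_0=1+1/N$. Every zero has $\operatorname{Re}(z_0-\zeta_j)^{-1}>0$, and each counted zero has $\operatorname{Re}(z_0-\zeta_j)^{-1}\ge N/9$. Using (22),
$$n_\epsilon\le\frac9N\Big|\frac{\Lambda^{(k+1)}(z_0)}{\Lambda^{(k)}(z_0)}\Big|\le\frac C{N^{k+1}}\Big|\frac{\Lambda^{(k+1)}(z_0)}{\Lambda(z_0)}\Big|.$$
Theorem 2(a), with $h_0=-1$, $h_{k+1}=1$ and all other exponents zero, gives $\mathbb En_\epsilon^2\le C$. By Cauchy–Schwarz, it remains to show that $\limsup_N\mathbb P(n_\epsilon\ge1)\to0$ as $\epsilon\to0$.

Chhaibi, Najnudel and Nikeghbali [16] prove that $\Lambda(e^{2\pi iv/N})/\Lambda(1)$ converges in law, locally uniformly in $v\in\mathbb C$, to an entire function whose zeros form the sine process. In particular these zeros are almost surely simple. So $\Lambda(1+v/N)/\Lambda(1)$ converges in law to an entire function $\chi$ with only simple zeros. By Skorokhod's theorem we may assume the convergence is almost sure.

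By (22), $|\chi^{(j+1)}|\ge\frac12|\chi^{(j)}|$ on the imaginary axis. A zero of $\chi^{(k)}$ on that axis would therefore be a multiple zero of $\chi$, so almost surely there is none. Consequently
$$\limsup_{N\to\infty}\mathbb P(n_\epsilon\ge1)\le\mathbb P\big(\chi^{(k)}\text{ has a zero with }|\operatorname{Re}v|\le\epsilon,\ |\operatorname{Im}v|\le1\big),$$
and the right side tends to $0$ as $\epsilon\to0$. Hence $\mathcal T_k(0+)=1$. ∎
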